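\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Complete weakly Bochner-flat manifolds]{The geometry of complete weakly\\
Bochner-flat K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify, up to covering, the complete K\"ahler manifolds with coclosed
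Bochner tensor. Unless the Ricci tensor is parallel, they belong to three
explicit families. As a consequence, the normalized Ricci form of a compact
example has at most one non-constant eigenvalue, as conjectured by Apostolov,
Calderbank, Gauduchon and T{\o}nnesen-Friedman. In complex dimension two we
list all complete simply connected weakly selfdual K\"ahler surfaces of
non-constant scalar curvature.
\end{abstract}
\maketitle

\section*{Introduction}

Weakly selfdual K\"ahler surfaces, those whose anti-selfdual Weyl tensor is
harmonic, were classified locally by Apostolov, Calderbank and Gauduchon
\cite{ACG}. The generic local solution is toric. The main theorem of \cite{ACG}
shows, however, that it never occurs on a compact surface: the only compact
example with non-parallel Ricci tensor is a Calabi extremal metric on the first
Hirzebruch surface (see also Jelonek \cite{jelonek}).

In complex dimension $m\geq2$, the corresponding condition is that the Bochner
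tensor be coclosed, and such metrics are called \emph{weakly Bochner-flat}, or
WBF. Their local classification is given in \cite{H1}. The basic invariant is
the \emph{order} $\ell\in\{0,\dots,m\}$, the number of non-constant eigenvalues
of the normalized Ricci form; the toric surfaces just mentioned have order two.
In \cite{H4}, Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman used
the global theory of \cite{H2} to classify compact WBF manifolds with $m=3$.
They also constructed many compact examples of order one, and conjectured that
every compact WBF manifold has order $0$ or $1$. As far as we know, this has
remained open for $m\geq 4$, and complete metrics have been classified only in
the Bochner-flat case, by Bryant \cite{bryant}.

In this paper we prove the conjecture, and we obtain it from a classification
in which compactness is replaced by completeness. The results can be summarized
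as follows.

\begin{thm}
Let $(M,g,J)$ be a complete connected WBF K\"ahler manifold of complex
dimension $m\geq2$, whose Ricci tensor is not parallel. Then its universal
cover is one of the following bundles over a product $S$ \textup(possibly a
point\textup) of complete simply connected K\"ahler--Einstein manifolds. Each
$E_i$ and $E_i'$ is a sum of copies of a holomorphic line bundle on $S$.

\smallskip\noindent{\rm (I)} $\PP(E_0\oplus E_1)$, with $\ell=1$.

\smallskip\noindent{\rm (II)} The total space of $E'_1\oplus\dots\oplus E'_k$,
with $\ell=k\geq1$.

\smallskip\noindent{\rm (III)} The total space of $\bigoplus_{i=1}^k
E'_i\otimes\cO(-a_i)\to\PP(E_0\oplus E_1)$, where $a_i>0$, with
$\ell=k+1\geq2$.

\smallskip\noindent The metric is given explicitly by the data of
Definition~{\rm\ref{d:data}}, and all such data define complete WBF metrics,
cf.~Theorem~{\rm\ref{t:class}}. All three types occur.

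\smallskip
If $M$ is compact, then it is of type {\rm(I)}. Thus every compact WBF K\"ahler
manifold has order at most one, cf.~Theorem~{\rm\ref{t:compact}}.

\smallskip
If $m=2$ and $g$ is not selfdual, then up to homothety the universal cover is
the weakly selfdual Calabi metric on the first Hirzebruch surface, or one
particular metric on the blow-up of $\C^2$ at a point, or a member of a
one-parameter family on the product of $\C$ and a disc,
cf.~Theorem~{\rm\ref{t:surf}}.
\end{thm}

The non-constant eigenvalues range over disjoint bounded intervals, on each of
which a certain polynomial must have integral zero. The main new point is
Proposition~\ref{p:rough}. Once the smoothness of $M$ is taken into account,
these integral conditions say that a strictly decreasing function has the same
weighted mean on several adjacent intervals, so there can be only one such
interval. The rest of the argument adapts known methods. Lemma~\ref{l:int} is
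modelled on Bryant's study of momentum cells \cite{bryant}, and
Lemmas~\ref{l:torus}--\ref{l:base} are analogues, for complete manifolds, of
results of \cite{H2} on compact ones. The smooth extension of the metrics
follows Guillemin \cite{guillemin}, Abreu \cite{abreu} and \cite{H2}. Related
constructions of complete Ricci-flat metrics and solitons are due to Apostolov
and Cifarelli \cite{AC,cifarelli}.

The theorem parameterizes the metrics. To decide whether a \emph{given} bundle
of type (I) or (III) carries one, a finite system of algebraic equations must
still be solved. We do this completely only for $m=2$; for type (I), many other
cases are treated in \cite{H4}.

The paper is organized as follows. In Section~\ref{s:wbf} we recall the local
theory and draw the first consequences of completeness. Section~\ref{s:rough}
contains a rough classification and the proof of the conjecture. The metrics
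are constructed and classified in Section~\ref{s:class}, and
Section~\ref{s:surf} treats surfaces.

\section{Weakly Bochner-flat K\"ahler manifolds}\label{s:wbf}

\subsection{The local classification}

Let $(M,g,J,\omega)$ be a connected WBF manifold of complex dimension $m\geq2$,
with Ricci form $\rho$ and normalized Ricci form
$\tilde\rho=\rho-\frac{\Scal}{2(m+1)}\omega$. Let $\phi=\pm\tilde\rho$, viewed
as a hermitian endomorphism; the sign will be chosen later. We use the
following results of \cite{H1} (see the theorem in the introduction there, and
also \cite[Theorem 1]{H2}).

The characteristic polynomial of $\phi$ is a product $p_c(t)p(t)$, where
\[
p_c(t)=\prod_\eta(t-\eta)^{d_\eta},\qquad
p(t)=\prod_{j=1}^\ell(t-\xi_j)=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r}.
\]
The $\eta$ are distinct real constants, $\xi_1\leq\dots\leq\xi_\ell$ are
continuous functions, and the $\sigma_r$ are smooth. We set $d_\gamma=0$ if
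$p_c(\gamma)\neq0$. The order $\ell$ is zero if and only if the Ricci tensor is
parallel, if and only if $\Scal$ is constant. We assume from now on that
$\ell\geq1$.

The vector fields $K_r=J\grad\sigma_r$, $1\leq r\leq\ell$, are commuting
holomorphic Killing fields. Let $\tor$ be their span, regard
$\sigma=(\sigma_1,\dots,\sigma_\ell)$ as a map to $\tor^*$, and put
\[
K(t)=J\grad p(t)=\sum_{r=1}^\ell(-1)^rt^{\ell-r}K_r,\qquad
\Delta_j=\prod_{i\neq j}(\xi_j-\xi_i).
\]
The open set $M^0$ where the $K_r$ are linearly independent is dense and
connected. On $M^0$ the $\xi_j$ are smooth, have independent differentials, and
are distinct from each other and from the $\eta$. Moreover
\begin{equation}\label{metric}
\begin{gathered}
g=\sum_\eta p(\eta)g_\eta+h+h^{-1}(\theta,\theta),\qquad
h=\sum_{j=1}^\ell\frac{\Delta_j}{\Theta_j(\xi_j)}\,d\xi_j^2,\\
\omega=\sum_\eta p(\eta)\omega_\eta+\langle d\sigma\wedge\theta\rangle,\qquad
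d\theta=\sum_\eta K(\eta)\,\omega_\eta .
\end{gathered}
\end{equation}
Here $h$ is a metric on an open subset of $\tor^*$, so that $h^{-1}$ is an
inner product on $\tor$, and $\theta$ is a $\tor$-valued connection form. The
local quotient by the $K_r$ and $JK_r$ is a product of positive or negative
definite K\"ahler manifolds $(g_\eta,\omega_\eta)$ of complex dimension
$d_\eta$, which correspond to the $\eta$-eigenspaces of $\phi$. Finally, there
is a polynomial $q$ of degree exactly $\ell+1$ such that the functions
$F_j=p_c\Theta_j$ and the Ricci forms $\rho_\eta$ satisfy
\begin{equation}\label{wbf}
F_j'=p_c\,q,\qquad \rho_\eta=-\tfrac12q(\eta)\,\omega_\eta .
\end{equation}
Conversely, \eqref{metric}--\eqref{wbf} define a WBF metric of order $\ell$,
and the roots of $p_c\,p$ are the eigenvalues of its normalized Ricci form, up
to a constant affine transformation.

Three consequences of \eqref{metric} will be needed:
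\begin{gather}
|K_1|^2=\sum_j\frac{\Theta_j(\xi_j)}{\Delta_j},\qquad
\det g(K_r,K_s)=\prod_j|\Theta_j(\xi_j)|,\label{gram}\\
g\bigl(dp(s),dp(t)\bigr)=p(s)p(t)\sum_j
\frac{\Theta_j(\xi_j)}{\Delta_j(s-\xi_j)(t-\xi_j)}.\label{dp}
\end{gather}

\subsection{The range of the eigenvalues}

From here to the end of Section~\ref{s:rough}, $M$ is complete. Let
$I_j=\xi_j(M^0)$ and $\eps_j=(-1)^{\ell-j}$. Then $I_j$ is an open interval on
which $p_c\neq0$ and $\eps_j\Theta_j>0$.

\begin{lemma}\label{l:int}
The intervals $I_j$ are bounded and disjoint, and
$\xi=(\xi_1,\dots,\xi_\ell)$ maps $M^0$ onto $D=I_1\times\dots\times I_\ell$.
The rational function $\Theta_j$ vanishes at both ends of $I_j$.
\end{lemma}
\begin{proof}
Let $D'\subset D$ be the convex open set where $\xi_1<\dots<\xi_\ell$. Then
$\xi\colon M^0\to(D',h)$ is a Riemannian submersion. A horizontal curve of
finite length has a limit in $M$. If its projection has a limit in $D'$, then
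by \eqref{gram} the limit of the curve is in $M^0$. Hence \emph{every path
$[0,1)\to D'$ of finite length has a horizontal lift, starting at any point
over its origin, and this lift converges in $M$}. In particular $\xi(M^0)=D'$.

If $D'\neq D$, some segment in $D'$ ends at a point of $D$ where one of the
$\Delta_j$ vanishes. It has finite length. All terms of the sum in \eqref{gram}
are positive, so $|K_1|\to\infty$ along its lift, which is absurd. Thus $D'=D$
and the $I_j$ are disjoint.

Now let $\xi_j$ tend to an end $\gamma$ of $I_j$, the other coordinates being
fixed. If $\gamma=\pm\infty$, then $\Delta_j/\Theta_j(\xi_j)=O(|\xi_j|^{-3})$.
The path then has finite length, contradicting the continuity of $\xi_j$ on
$M$. So $\gamma$ is finite, and $\Delta_j$ has a non-zero limit. If $\gamma$ is
not a zero of $\Theta_j$, the path again has finite length, and its lift has a
limit $x$. Since $|K_1|$ is finite at $x$, $\gamma$ is not a pole. Then
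$x\in M^0$ by \eqref{gram}, and so $\gamma\in I_j$, a contradiction.
\end{proof}

\begin{lemma}\label{l:cusp}
At most one endpoint of the intervals $I_j$ is a root of $q$. If there is one,
then for a suitable sign of $\phi$ it is $\gamma_*=\sup I_\ell$, and it is a
double zero of $\Theta_\ell$. At any other endpoint $\gamma$ of $I_j$,
\begin{equation}\label{qgamma}
q(\gamma)=(d_\gamma+1)\Theta_j'(\gamma)\neq0 .
\end{equation}
If $I_j$ and $I_{j+1}$ have a common endpoint, then $\Theta_j=\Theta_{j+1}$.
\end{lemma}
\begin{proof}
Since $F_j$ vanishes at both ends of $I_j$, $q$ has a root in each $I_j$. This
leaves only one further root. If $\Theta_j$ vanishes to order $n$ at $\gamma$,
then $q=\Theta_j'+\Theta_jp_c'/p_c$ vanishes there to order exactly $n-1$.
Hence $n\leq2$, and $n=1$ gives \eqref{qgamma}. At a common endpoint, the
constant $F_j-F_{j+1}$ vanishes, so $\Theta_j=\Theta_{j+1}$. This function
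changes sign there, so $n=1$.

Suppose that an endpoint $\gamma_*$ is a root of $q$, necessarily simple.
Changing the sign of $\phi$ if necessary, we have $\gamma_*=\sup I_j$ for some
$j$. Inside any $I_i$, the sign of $q=F_i'/p_c$ is $\eps_i$ near the left end
and $-\eps_i$ near the right end. Thus $q$ has sign $\eps_j$ just to the right
of $\gamma_*$. If $j<\ell$, it would have another root in
$(\gamma_*,\inf I_{j+1}]$, which is one too many.
\end{proof}

We fix this sign of $\phi$, call $\gamma_*$ (if it exists) the \emph{cusp}, and
denote by $\Gamma$ the set of all other endpoints. A \emph{chain} is a
connected component of $\bigcup_j\bar I_j\setminus\{\gamma_*\}$. All chains are
compact, except for the last one when there is a cusp. On each chain the
$\Theta_j$ agree, and we write $\Theta$ for them.

On $D$ we have $|\Delta_j|\geq c\,(\xi_j-\inf I_j)(\sup I_j-\xi_j)$ and
$\Delta_\ell\geq c\,(\xi_\ell-\inf I_\ell)$ for some $c>0$. Hence
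\eqref{gram} and \eqref{dp} give a constant $C$ with
\begin{equation}\label{bounds}
|K_r|\leq C,\qquad\text{and, if there is a cusp,}\quad
|dp(\gamma_*)|\leq C\,p(\gamma_*).
\end{equation}

\subsection{The torus action}

For $\gamma\in\Gamma$ put
\begin{equation}\label{mu}
\mu_\gamma=-\frac{2\,p(\gamma)}{\Theta'(\gamma)},\qquad
u_\gamma=J\grad\mu_\gamma=-\frac{2\,K(\gamma)}{\Theta'(\gamma)}.
\end{equation}
The signs of the $\Theta_j$ show that $\mu_\gamma>0$ on $M^0$. A \emph{vertex}
is a set $V$ obtained from $\Gamma$ by deleting one point of each compact
chain. It has $\ell$ elements $v_1<\dots<v_\ell$, and $v_j$ is an endpoint of
$I_j$. Every point of $\Gamma$ belongs to some vertex.

\begin{lemma}\label{l:torus}
The Killing fields in $\tor$ generate an effective action of a torus
$\T=\tor/2\pi\Lambda$, which is free on $M^0$. For every vertex $V$, the
$u_\gamma$ with $\gamma\in V$ form a basis of the lattice $\Lambda$.
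\end{lemma}
\begin{proof}
These $u_\gamma$ form a basis of $\tor$, by the Vandermonde determinant. Let
$y\in M^0$. The segment from $\xi(y)$ to $(v_1,\dots,v_\ell)$ has finite
length, as the $v_j$ are simple zeros of $\Theta$. Its lift from $y$ therefore
converges to a point $x$. Near $x$ the $\Delta_j$ do not vanish, and \eqref{dp}
gives, for distinct $\gamma,\delta\in V$,
\begin{equation}\label{near}
|d\mu_\gamma|^2=2\mu_\gamma\bigl(1+o(1)\bigr),\qquad
g(d\mu_\gamma,d\mu_\delta)=O(\mu_\gamma\mu_\delta).
\end{equation}
Thus $\mu_\gamma$ and $u_\gamma$ vanish at $x$. Let $A_\gamma$ be the Hessian
of $\mu_\gamma$ at $x$. It commutes with $J$, and it is non-zero because
$u_\gamma$ is a non-zero Killing field. The quadratic terms in \eqref{near}
give $A_\gamma^2=A_\gamma$ and $A_\gamma A_\delta+A_\delta A_\gamma=0$. So the
$A_\gamma$ are orthogonal projections onto mutually orthogonal complex
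subspaces.

The isometry $\exp(2\pi\sum_V t_\gamma u_\gamma)$ fixes $x$, with differential
$\exp(2\pi\sum_V t_\gamma JA_\gamma)$. It is therefore the identity if and only
if all the $t_\gamma$ are integers. In normal coordinates at $x$ the action is
linear, and points of $M^0$ have a non-zero component in the image of each
$A_\gamma$. Hence points of $M^0$ near $x$ have trivial stabilizer. The
stabilizer of $y$ fixes the horizontal curve from $y$ to $x$, so it is trivial
too.
\end{proof}

\section{Rough classification and the compact case}\label{s:rough}

\subsection{Compact chains}

Let $P(t)=\prod_{\gamma\in\Gamma}(t-\gamma)$.

\begin{lemma}\label{l:weights}
There is at most one compact chain. If there is one, then $\deg P=\ell+1$ and
there is a constant $\lambda\neq0$ such that
\begin{equation}\label{weights}
q(\gamma)=\lambda\,w_\gamma(d_\gamma+1)P'(\gamma)\qquad(\gamma\in\Gamma),
\end{equation}
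where $w_\gamma=1$ on the compact chain, and $w_\gamma$ is a negative integer
for all other $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:torus}, the absolute value of the determinant of
$(u_\gamma)_{\gamma\in V}$ in the basis $(K_r)$ is independent of the vertex
$V$. It equals
\[
2^\ell\prod_{i<j}(v_j-v_i)\Big/\prod_j|\Theta'(v_j)|.
\]
Suppose that $\gamma<\gamma'$ and $\delta<\delta'$ are points of $\Gamma$ in
two different compact chains, with $\gamma'<\delta$. Compare four vertices
which omit one of $\gamma,\gamma'$ and one of $\delta,\delta'$, and agree
otherwise. This gives
$(\delta-\gamma)(\delta'-\gamma')=(\delta'-\gamma)(\delta-\gamma')$, that is,
$(\gamma'-\gamma)(\delta'-\delta)=0$, which is false.

If there is a compact chain, then $\Gamma$ has $\ell+1$ elements. Since $K(t)$
has degree less than $\ell$ in $t$, we have
$\sum_\Gamma K(\gamma)/P'(\gamma)=0$. Equivalently,
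\begin{equation}\label{relation}
\sum_{\gamma\in\Gamma}w_\gamma u_\gamma=0,\qquad\text{where}\quad
\Theta'(\gamma)=\lambda\,w_\gamma P'(\gamma),
\end{equation}
and we choose $\lambda$ so that $w_\gamma=1$ at one point of the compact chain.
For any $\beta\in\Gamma$ in that chain, $u_\beta\in\Lambda$ and
$\Gamma\setminus\{\beta\}$ is a vertex. Hence $w_\gamma/w_\beta\in\Z$ for all
$\gamma$. So all the $w_\gamma$ are non-zero integers, equal to $\pm1$ on the
compact chain.

The sign of $P'$ alternates along $\Gamma$. The sign of $\Theta'$ alternates
along each chain, but it is the same on the two sides of a gap between $I_j$
and $I_{j+1}$, because $-\eps_j=\eps_{j+1}$. This determines the signs of the
$w_\gamma$, and \eqref{weights} follows from \eqref{qgamma}.
\end{proof}

\begin{prop}\label{p:rough}
A compact chain consists of a single interval $\bar I_j$. Hence one of the
following holds, where $k\geq1$ and $\gamma_{k+1}=\gamma_*$.

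\smallskip\noindent{\rm (I)} $\Gamma=\{\beta_0<\beta_1\}$, there is no cusp,
$\ell=1$ and $I_1=(\beta_0,\beta_1)$.

\smallskip\noindent{\rm (II)} $\Gamma=\{\gamma_1<\dots<\gamma_k\}$, $\ell=k$,
and the intervals are the $(\gamma_i,\gamma_{i+1})$.

\smallskip\noindent{\rm (III)}
$\Gamma=\{\beta_0<\beta_1<\gamma_1<\dots<\gamma_k\}$, $\ell=k+1$, and the
intervals are $(\beta_0,\beta_1)$ and the $(\gamma_i,\gamma_{i+1})$.
\end{prop}
\begin{proof}
Suppose that there is a compact chain. Both $q$ and $P$ have degree $\ell+1$,
so by \eqref{weights}
\begin{equation}\label{partial}
\frac{q(t)}{\lambda P(t)}=B+\sum_{\gamma\in\Gamma}
\frac{w_\gamma(d_\gamma+1)}{t-\gamma}
\end{equation}
for a constant $B\neq0$. Put $\Pi=p_cP$. Subtracting $\Pi'/\Pi$ from
\eqref{partial}, we obtain
\[
\frac{p_c\,q}\lambda=\Pi'+(B-\chi)\Pi,\qquad
\chi(t)=\sum_{\eta\notin\Gamma}\frac{d_\eta}{t-\eta}
+\sum_{\gamma\in\Gamma}\frac{(1-w_\gamma)(d_\gamma+1)}{t-\gamma}.
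\]
By Lemma~\ref{l:weights}, $\chi$ has no pole on the compact chain, and all its
residues are positive. So either $\chi$ is identically zero, or it is strictly
decreasing on that chain.

Let $I_j$ be an interval of the compact chain. Both $F_j$ and $\Pi$ vanish at
its ends, and $F_j'=p_cq$. Therefore
\begin{equation}\label{mean}
\int_{I_j}(B-\chi)\,\Pi\,dt=0 .
\end{equation}
As $\Pi$ has no zero in $I_j$, $\chi$ takes the value $B$ somewhere in $I_j$.
Since $B\neq0$, the function $\chi$ is not identically zero. It is thus
strictly decreasing, and takes the value $B$ in only one interval of the chain.
The list now follows from Lemmas~\ref{l:cusp} and~\ref{l:weights}.
\end{proof}

\subsection{Compact weakly Bochner-flat manifolds}

\begin{theo}\label{t:compact}
A compact connected WBF K\"ahler manifold has order $0$ or $1$. More generally,
let $M$ be a complete connected WBF manifold whose scalar curvature is
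non-constant and attains both its supremum and its infimum. Then $M$ belongs to
case {\rm(I)} of Proposition~{\rm\ref{p:rough}}.
\end{theo}
\begin{proof}
Suppose that there is a cusp. The function $p(\gamma_*)$ is smooth on $M$ and
positive on $M^0$. By \eqref{bounds}, which holds on $M$ by continuity, it has
no zero. So $\xi_\ell<\gamma_*$ everywhere, and $\sigma_1$ does not attain its
supremum $\sum_j\sup I_j$. Since $\sigma_1$ is an affine function of $\Scal$,
this contradicts the hypothesis. Only case (I) remains.
\end{proof}

\begin{rem}
It follows from \cite[\S1]{H4} that, up to covering, every compact WBF manifold
of non-constant scalar curvature arises from the construction on admissible
projective bundles studied there. Theorem~\ref{t:compact} fails for orbifolds,
as Bryant's Bochner-flat weighted projective spaces show \cite{bryant}.
Smoothness is what forces the weights on a compact chain to be equal.
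\end{rem}

\subsection{The base}

For $\gamma\in\Gamma$ with $d_\gamma>0$, let
$\hat g_\gamma=-\frac12\Theta'(\gamma)g_\gamma$, with K\"ahler form
$\hat\omega_\gamma$. Then
\begin{equation}\label{hat}
p(\gamma)g_\gamma=\mu_\gamma\hat g_\gamma,\qquad
K(\gamma)\omega_\gamma=u_\gamma\hat\omega_\gamma .
\end{equation}

\begin{lemma}\label{l:base}
Each $\pm g_\eta$ is locally the metric of a complete simply connected
K\"ahler--Einstein manifold $S_\eta$, on which the periods of
$K(\eta)\omega_\eta$ lie in $2\pi\Lambda$. If $\gamma\in\Gamma$ and
$d_\gamma>0$, then $\hat g_\gamma$ has constant holomorphic sectional
curvature~$2$.
\end{lemma}
\begin{proof}
Let $N$ be a level set of $\sigma$ on $M$ which meets $M^0$. It is closed in
$M$, and contained in $M^0$ by \eqref{gram}. By Lemma~\ref{l:torus}, $N$ is a
principal $\T$-bundle over the complete manifold $N/\T$. The metric
$\sum p(\eta)g_\eta$ of $N/\T$ is locally a product, and the distributions
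tangent to the factors are globally defined. By the de Rham theorem, the
universal cover of a component of $N/\T$ is a product $\prod S_\eta$. The
periods of the curvature $d\theta$ of the pulled back bundle lie in
$2\pi\Lambda$.

Let $X$ be a unit vector in the $\gamma$-eigenspace of $\phi$. Let $H$ and
$\hat H$ be its holomorphic sectional curvatures for $g$ and $\hat g_\gamma$.
By \eqref{metric} and \eqref{hat}, the second fundamental form of $N$ on the
plane spanned by $X$ and $JX$ is $-\frac12g\otimes\grad\log\mu_\gamma$. The
vertical part of the bracket of the horizontal lifts of $X$ and $JX$ is
$-u_\gamma/\mu_\gamma$. The formulae of Gauss and O'Neill give
\[
\hat H/\mu_\gamma=H+\bigl(\tfrac14+\tfrac34\bigr)|d\log\mu_\gamma|^2 .
\]
Now move along a horizontal curve to a point over a vertex containing $\gamma$,
as in Lemma~\ref{l:torus}, keeping the direction of $X$ in $S_\gamma$ fixed.
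Then $\hat H$ is constant, $H$ is bounded, and $\mu_\gamma\to0$. Hence
$\hat H=2$ by \eqref{near}.
\end{proof}

\section{Complete weakly Bochner-flat manifolds}\label{s:class}

\subsection{The construction}

We now show that the conditions found so far are sufficient.

\begin{defi}\label{d:data}
\emph{WBF data} of type (I), (II) or (III) consist of:
\begin{itemize}
\item intervals $I_1,\dots,I_\ell$, arranged as in the corresponding case of
Proposition~\ref{p:rough};
\item a polynomial $p_c=\prod(t-\eta)^{d_\eta}$ of degree $m-\ell$, whose roots
are real and lie outside the open intervals $I_j$;
\item a polynomial $q$ of degree $\ell+1$ with $q(\inf I_\ell)>0$;
\item for each root $\eta\notin\Gamma$ of $p_c$, a complete simply connected
K\"ahler manifold $(S_\eta,\pm g_\eta,\pm\omega_\eta)$ of complex dimension
$d_\eta$, the sign being that of $p(\eta)$ for $\xi\in\prod I_j$.
\end{itemize}
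They are subject to the following conditions.
\begin{enumerate}
\item[(a)] $\int_{I_j}p_c\,q\,dt=0$ for all $j$, and $q(\gamma_*)=0$ in types
(II) and (III).
\item[(b)] In types (I) and (III), \eqref{weights} holds for some $\lambda$,
with $w_{\beta_0}=w_{\beta_1}=1$ and with $a_i=-w_{\gamma_i}$ positive
integers.
\item[(c)] $\rho_\eta=-\frac12q(\eta)\omega_\eta$, and the periods of
$K(\eta)\omega_\eta$ lie in $2\pi\Lambda$.
\end{enumerate}
In (c), $K_1,\dots,K_\ell$ is the standard basis of $\tor=\R^\ell$, and
$\Lambda$ is generated by the vectors
$u_\gamma=-2(d_\gamma+1)K(\gamma)/q(\gamma)$, $\gamma\in\Gamma$.
\end{defi}

Given such data, let $\Theta_j(t)=p_c(t)^{-1}\int_{\inf I_j}^tp_cq$. The
polynomial $q$ has exactly one root in each $I_j$, and none in $\Gamma$. In
types (II) and (III) this follows by counting roots, and in type (I) it follows
from $q(\beta_0)>0>q(\beta_1)$. Hence $\eps_j\Theta_j>0$ on $I_j$, and the
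conclusions of Lemma~\ref{l:cusp} hold.

Put $V=\Gamma$ in type (II), and $V=\Gamma\setminus\{\beta_0\}$ otherwise. By
\eqref{relation}, $(u_\gamma)_{\gamma\in V}$ is a basis of $\Lambda$. On
$S=\prod_{\eta\notin\Gamma}S_\eta$ write
\[
\sum_{\eta\notin\Gamma}K(\eta)\omega_\eta=\sum_{\gamma\in V}u_\gamma\Omega_\gamma,
\qquad \Omega_{\beta_0}=0 .
\]
By (c), there are hermitian holomorphic line bundles $L_\gamma\to S$ whose
circle bundles have connection forms with differential $\Omega_\gamma$. Let
$E_\gamma=L_\gamma\otimes\C^{d_\gamma+1}$ and $E=\bigoplus_\Gamma E_\gamma$.

In type (II), let $X=E$. Otherwise, let $X$ be the quotient of
$\{z\in E:(z_{\beta_0},z_{\beta_1})\neq0\}$ by $\C^*$ acting with weights
$w_\gamma$. Thus $X$ is a bundle of the form (I), (II) or (III) in the
introduction, and it is simply connected.

\begin{prop}\label{p:construct}
For any WBF data, \eqref{metric} defines a complete WBF metric of order $\ell$
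on the complex manifold $X$.
\end{prop}
\begin{proof}
(i) \emph{The manifold.} Let $\cP$ be the set of monic polynomials $p$ with
roots $\xi_j\in\bar I_j$ and $\xi_\ell\neq\gamma_*$. A polynomial with opposite
signs at the ends of each $I_j$ has a root in each. So $\cP$ is the convex set
defined by $\mu_\gamma\geq0$ for $\gamma\in\Gamma$, together with
$p(\gamma_*)>0$ if there is a cusp. The $\mu_\gamma$ with $\gamma\in V$ are
affine coordinates on $\cP$. In types (I) and (III), evaluating \eqref{weights}
at $\inf I_\ell$ shows that $\lambda<0$, and Lagrange interpolation gives
$\sum_\Gamma w_\gamma\mu_\gamma=-2/\lambda>0$.

Let $Z$ be the set of $z\in E$ such that, for some $p\in\cP$, we have
$\frac12|z_\gamma|^2=\mu_\gamma(p)$ for all $\gamma\in\Gamma$. In type (II),
$Z$ is open in $E$, and we put $\hat M=Z$. Otherwise $Z$ is a hypersurface on
which $(z_{\beta_0},z_{\beta_1})\neq0$. The circle with weights $w_\gamma$ then
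acts freely on $Z$, and we put $\hat M=Z/S^1$.

Let $\hat M^0$ be the subset where all $z_\gamma\neq0$. It is the product of
$D$ with a principal $\T$-bundle over $S\times\prod_\Gamma\C P^{d_\gamma}$.
Give $\C P^{d_\gamma}$ the metric $\hat g_\gamma$ of holomorphic sectional
curvature $2$, and define $g_\gamma$ by \eqref{hat}. Its Ricci form is
$(d_\gamma+1)\hat\omega_\gamma=-\frac12q(\gamma)\omega_\gamma$. The connection
form $\vartheta_\gamma$ of the circle action on $E_\gamma\setminus0$ satisfies
$d\vartheta_\gamma=\hat\omega_\gamma+\Omega_\gamma$. With
$\theta=\sum_\Gamma u_\gamma\vartheta_\gamma$, all of
\eqref{metric}--\eqref{wbf} holds. We thus have a WBF metric $g$ of order
$\ell$ on $\hat M^0$.

\smallskip
(ii) \emph{Smoothness.} Let $h_0=\sum_\Gamma d\mu_\gamma^2/2\mu_\gamma$, and
let $g_0$ be given by \eqref{metric} with $h_0$ in place of $h$. The flat
structure on the fibres of $E_\gamma$, extended by means of the connection, is
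\[
\mu_\gamma\hat g_\gamma+\frac{d\mu_\gamma^2}{2\mu_\gamma}
+2\mu_\gamma\vartheta_\gamma^2,\qquad
\mu_\gamma\hat\omega_\gamma+d\mu_\gamma\wedge\vartheta_\gamma .
\]
Sum these over $\Gamma$, and add the terms $p(\eta)g_\eta$ and
$p(\eta)\omega_\eta$ for $\eta\notin\Gamma$. Restrict to $Z$ and, in types (I)
and (III), pass to the quotient by $S^1$. The result is $(g_0,\omega)$. Hence
$g_0$ is a smooth metric, and $\omega$ a smooth form, on all of $\hat M$.

The value of $dp(t)$ at $t=\xi_j$ is $-\Delta_jd\xi_j$. So the $j$th term of
$h$ is the residue at $t=\xi_j$ of $dp(t)^2/(p(t)\Theta(t))$. The residue at
$\gamma\in\Gamma$ is $-d\mu_\gamma^2/2\mu_\gamma$. Given a point of $\cP$,
surround each chain by a thin contour enclosing no other zero of its function
$\Theta$; for the non-compact chain, let the contour pass between $\xi_\ell$
and $\gamma_*$. Then $Q=h-h_0$ is a sum of integrals over these contours, and
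so $Q$ is smooth on $\cP$.

Both $\det h$ and $\det h_0$ have the form $f/\prod_\Gamma\mu_\gamma$, with $f$
positive and continuous on $\cP$. For $h$ this follows from \eqref{gram}, since
the zeros of $\Theta$ on a chain are simple and are the points of $\Gamma$ on
it. For $h_0$, the function $f$ is constant in type (II), and is otherwise a
constant multiple of $\sum w_\gamma^2\mu_\gamma$. The matrix
$h_0^{-1}=(g_0(K_r,K_s))$ is smooth on $\hat M$. Hence $1+h_0^{-1}Q$ is smooth
and everywhere invertible. The $1$-form $\kappa=h_0^{-1}\theta$ is smooth,
since its components are the $g_0(K_r,\cdot)$. Therefore
\[
g-g_0=Q(d\sigma,d\sigma)-Q(1+h_0^{-1}Q)^{-1}(\kappa,\kappa)
\]
is smooth on $\hat M$. As $g$ and $g_0$ have the same volume form, $g$ is
positive definite everywhere. By continuity it is K\"ahler and WBF.

\smallskip
(iii) \emph{Completeness.} The estimates \eqref{bounds} depend only on $h$, so
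they hold on $\hat M$. Along a curve of finite length, $p$ therefore stays in a
compact subset of $\cP$. On this subset, $|p(\eta)|$ has a positive lower bound
for each $\eta\notin\Gamma$. So the projection of the curve to $S$ has finite
length. Since $\hat M\to\cP\times S$ is proper, the curve stays in a compact
set.

\smallskip
(iv) \emph{The complex structure.} The $1$-form $h(d\sigma,\cdot)=-J\theta$ is
closed, as its components are $\pm\sum_j\xi_j^{\ell-r}d\xi_j/\Theta_j(\xi_j)$.
Thus $h$, like $h_0$, is a Hessian. So $Q$ is the Hessian of a smooth function
$R$ on $\cP$, which we express in the coordinates $(\mu_\gamma)_{\gamma\in V}$.
Define $\Psi\colon\hat M\to X$ by
$z_\gamma\mapsto\zeta_\gamma=e^{\partial R/\partial\mu_\gamma}z_\gamma$, where
the exponent is zero for $\gamma=\beta_0$.

On $\hat M^0$, this map covers the identity of $S\times\prod\C P^{d_\gamma}$
and preserves $\theta$, and
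$d(\sum u_\gamma\log|\zeta_\gamma|)=h(d\sigma,\cdot)$. It is therefore
holomorphic. It is injective on $\hat M^0$, since $h$ is a positive definite
Hessian on a convex set. Its Jacobian is $\det h/\det h_0$ up to a
non-vanishing smooth factor, so it is a local biholomorphism on $\hat M$. Being
injective on a dense open set, it is an open embedding.

By \eqref{bounds} and (iii), the vector fields $JK_r$ are complete. So the
image of $\Psi$ is invariant under the complexification of $\T$. The image
contains the fixed point set of $\T$ in $X$, which meets the closure of every
orbit of the complexified torus. Hence $\Psi$ is onto.
\end{proof}

\subsection{The classification}

\begin{theo}\label{t:class}
The complete simply connected WBF K\"ahler manifolds of non-constant scalar
curvature are, up to holomorphic isometry, exactly those constructed from WBF
data in Proposition~{\rm\ref{p:construct}}.
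\end{theo}
\begin{proof}
Let $M$ be such a manifold. Lemmas~\ref{l:int}--\ref{l:base} and
Proposition~\ref{p:rough} associate WBF data to $M$. Let $X$ be the manifold
constructed from these data. Both metrics have the form \eqref{metric}, with
the same functions $\Theta_j$ and, by Lemma~\ref{l:base}, locally the same
$g_\eta$. A connection form is determined locally by its curvature, up to
gauge. So some open subsets of $M$ and $X$ are holomorphically isometric.

Both metrics are real analytic in holomorphic coordinates. Indeed, $\grad\Scal$
is a holomorphic vector field. So $\Scal$ differs by a pluriharmonic function
from a constant multiple of the derivative of a local K\"ahler potential along
this field. This is an analytic elliptic equation for the potential, whose
smooth solutions are analytic \cite{morrey}.

An isometry between connected open subsets of complete simply connected
analytic Riemannian manifolds extends to a global isometry
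\cite[Ch.~VI, Cor.~6.4]{KN}. The extension is holomorphic because both complex
structures are parallel.
\end{proof}

\begin{rem}\label{r:affine}
The data are read off from the normalized Ricci form. They are therefore unique
up to an affine change $t\mapsto At+A'$, which multiplies $q$ by $A^\ell$ and
$g_\eta$ by $A^{-\ell}$. Multiplying $q$ by a positive constant, and dividing
the $g_\eta$ by it, rescales the metric.
\end{rem}

\subsection{Examples}

Examples of type (I) are given in \cite{ACG,H4}.

\begin{exam}
In type (II), the intervals and $p_c$ can be chosen freely. Indeed, (a) imposes
$\ell+1$ linear conditions on a polynomial of degree at most $\ell+1$. Any
non-zero solution has $\ell+1$ distinct roots, so $q$ exists and is unique up
to scale. The factor $S_\eta$ has positive, zero or negative Einstein constant
according as $\eta<\gamma_1$, $\eta=\gamma_*$ or $\eta>\gamma_*$.

When $S$ is a point, $\Theta$ is a multiple of $(t-\gamma_*)^2P(t)$, and we
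recover complete Bochner-flat metrics of Bryant on $\C^m$. If instead
$p_c=(t-\eta)^{m-\ell}$ with $\eta>\gamma_*$, we can take $S$ to be complex
hyperbolic space, for which the condition on periods is empty. This gives
complete WBF metrics of any order $1\leq\ell<m$ on the product of $\C^\ell$ and
a ball. They are not Bochner-flat, by the classification in \cite{bryant}.
\end{exam}

\begin{exam}
Type (III) occurs on $\cO(-1)\to\C P^2$. Take $k=1$, $\beta_0=-1$, $\beta_1=0$,
$\gamma_1=\gamma>0$, $p_c=t$ and
\[
q(t)=\frac{10}{3+5\gamma}\,t(t+1)(t-\gamma)-2t^2+(3\gamma-1)t+2\gamma .
\]
Then (b) holds with $\lambda=-1$ and $a_1=1$, and $\int_{-1}^0t\,q\,dt=0$. The
polynomial $G(t)=(t-\gamma)^{-1}\int_\gamma^ts\,q(s)\,ds$ is positive at
$t=\gamma$ and has positive leading coefficient. Its minimum on
$[\gamma,\infty)$ depends continuously on $\gamma$.

For $\gamma=1$ this minimum is positive, since $q=\frac14t(t-1)(5t-3)+2$. For
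small $\gamma$ it is negative, since $q$ tends to
$t(\frac{10}3t^2+\frac43t-1)$, which is negative on $(0,\frac14]$. So for some
$\gamma\in(0,1)$, $G$ has a multiple root $\gamma_*>\gamma$. This is the
remaining part of (a).
\end{exam}

\section{Complete weakly selfdual K\"ahler surfaces}\label{s:surf}

For $m=2$ the Bochner tensor is the anti-selfdual Weyl tensor, so WBF means
weakly selfdual. The complete simply connected selfdual K\"ahler surfaces are
known: they are symmetric, or belong to Bryant's family on $\C^2$
\cite{bryant}. We can now list the others.

\begin{theo}\label{t:surf}
Up to homothety, the complete simply connected weakly selfdual K\"ahler
surfaces which have non-constant scalar curvature and are not selfdual are the
following. On a dense open set,
\begin{equation}\label{calabi}
g=t\,g_\Sigma+\frac{t\,dt^2}{F(t)}+\frac{F(t)}t\,\theta^2,\qquad
d\theta=\omega_\Sigma,\qquad \alpha<t<1,
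\end{equation}
where $\Sigma$ has constant Gauss curvature $\frac12F''(0)$, and one of the
following holds.

\smallskip\noindent{\rm (i)} $M$ is the first Hirzebruch surface,
$F=(t^2-\alpha^2)(1-t^2)$ and $\alpha=1/\sqrt3$.

\smallskip\noindent{\rm (ii)} $M$ is the blow-up of $\C^2$ at a point,
$F=(t-\alpha)(1-t)^2\bigl((1+2\alpha)t+\alpha\bigr)$, and $\alpha$ is the
unique root in $(0,1)$ of $2\alpha^3-5\alpha^2-4\alpha+1$.

\smallskip\noindent{\rm (iii)} $M$ is the product of $\C$ and a disc,
$F=(1-t)(t-\alpha)^2\bigl((2+\alpha)t+\alpha\bigr)$, and $\alpha\in(0,1)$ is
arbitrary.

\smallskip\noindent In particular, a complete weakly selfdual K\"ahler surface
of order two is selfdual.
\end{theo}
\begin{proof}
Suppose first that $\ell=2$, so that $p_c=1$. In type (II) we have
$\Theta_1=\Theta_2$, and $g$ is selfdual by \cite[Theorem 2]{ACG}. In type
(III), normalize so that $\beta_0=-1$ and $\beta_1=1$, and write
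$\gamma=\gamma_1>1$ and $a=a_1\geq1$. Then $\chi=(1+a)/(t-\gamma)$ and
$\Pi=(t^2-1)(t-\gamma)$, so \eqref{mean} gives $B=-(1+a)/\gamma$. By
\eqref{partial}, for $t>\gamma$,
\[
\frac{q(t)}{\lambda P(t)}=\Bigl(\frac1{t+1}-\frac{1+a}\gamma\Bigr)
+\Bigl(\frac1{t-1}-\frac a{t-\gamma}\Bigr)<0 .
\]
This contradicts $q(\gamma_*)=0$. So type (III) does not occur.

Now let $\ell=1$. By Remark~\ref{r:affine} we may take $p_c=t$ and
$I_1=(\alpha,1)$ with $0\leq\alpha<1$, provided that we allow the cusp to be at
either end. Then \eqref{metric} becomes \eqref{calabi}, where $F$ is a quartic
with $F'=tq$. By \cite[Theorem 4]{ACG}, $g$ is selfdual if and only if
$F(0)=0$. So we may assume that $\alpha>0$.

The Gauss curvature of $\Sigma$ is $\frac12q(0)$. If $q(0)\leq0$, the condition
on periods is empty. If $q(0)>0$, then $\Sigma$ is a sphere of area
$8\pi/q(0)$. In that case the condition is that $n=2|q(\gamma)|/q(0)$ be an
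integer for $\gamma\in\Gamma$, and $n$ is the absolute value of the degree of
the line bundle. In each of the three cases below, conditions (a) and (b)
determine $F$ up to scale.

If there is no cusp, then $F=(t^2-\alpha^2)(1-t^2)$, $q(0)=2(1+\alpha^2)$ and
$n=2(1-\alpha^2)/(1+\alpha^2)$. As $0<n<2$, we must have $n=1$, which is (i).

If the cusp is at $1$, then $F$ is as in (ii), $q(0)=2(1+2\alpha+3\alpha^2)$
and
\[
n=\frac{2(1-\alpha)(1-\alpha^2)}{1+2\alpha+3\alpha^2}.
\]
This decreases strictly from $2$ to $0$ on $(0,1)$. Hence $n=1$, which is the
cubic equation in (ii), and $X=\cO(-1)\to\C P^1$.

If the cusp is at $\alpha$, then $F$ is as in (iii) and
$q(0)=-2\alpha(3+2\alpha+\alpha^2)<0$. So $\Sigma$ is the hyperbolic plane, $X$
is the trivial line bundle over it, and $\alpha$ is unconstrained.

In all three cases $F(0)\neq0$, and the metric is complete by
Proposition~\ref{p:construct}.
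\end{proof}

\begin{rem}
Case (i) is the compact example of \cite{ACG}. The metrics in (ii) and (iii)
belong to Calabi's local family of extremal metrics \cite{calabi}. Complete
metrics of this general shape are studied in \cite{HS}, and complete extremal
ones on $\cO(-n)\to\C P^1$ in \cite{taskent}. Theorem~\ref{t:surf} identifies
the weakly selfdual ones, and shows, without any assumption of symmetry, that
there are no others.
\end{rem}

\begin{thebibliography}{99}

\bibitem{abreu} M. Abreu, \emph{K\"ahler geometry of toric varieties and
extremal metrics}, Int. J. Math. {\bf 9} (1998), 641--651.

\bibitem{ACG} V. Apostolov, D. M. J. Calderbank and P. Gauduchon, \emph{The
geometry of weakly self-dual K\"ahler surfaces}, Compositio Math. {\bf 135}
(2003), 279--322; arXiv:math/0104233.

\bibitem{H1} V. Apostolov, D. M. J. Calderbank and P. Gauduchon,
\emph{Hamiltonian $2$-forms in K\"ahler geometry, I: General theory},
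J. Differential Geom. {\bf 73} (2006), 359--412; arXiv:math/0202280.

\bibitem{H2} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W.
T{\o}nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, II:
Global classification}, J. Differential Geom. {\bf 68} (2004), 277--345;
arXiv:math/0401320.

\bibitem{H4} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W.
T{\o}nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, IV:
Weakly Bochner-flat K\"ahler manifolds}, Comm. Anal. Geom. {\bf 16} (2008),
91--126; arXiv:math/0511119.

\bibitem{AC} V. Apostolov and C. Cifarelli, \emph{Hamiltonian $2$-forms and new
explicit Calabi--Yau metrics and gradient steady K\"ahler--Ricci solitons on
$\C^n$}, arXiv:2305.15626.

\bibitem{bryant} R. Bryant, \emph{Bochner--K\"ahler metrics}, J. Amer. Math.
Soc. {\bf 14} (2001), 623--715.

\bibitem{calabi} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on
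Differential Geometry, Princeton Univ. Press, 1982, 259--290.

\bibitem{cifarelli} C. Cifarelli, \emph{Explicit complete Ricci-flat metrics
and K\"ahler--Ricci solitons on direct sum bundles}, arXiv:2410.23645.

\bibitem{guillemin} V. Guillemin, \emph{K\"ahler structures on toric
varieties}, J. Differential Geom. {\bf 40} (1994), 285--309.

\bibitem{HS} A. D. Hwang and M. A. Singer, \emph{A momentum construction for
circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 354} (2002),
2285--2325.

\bibitem{jelonek} W. Jelonek, \emph{Compact K\"ahler surfaces with harmonic
anti-self-dual Weyl tensor}, Differential Geom. Appl. {\bf 16} (2002),
267--276.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential
geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem{morrey} C. B. Morrey, \emph{On the analyticity of the solutions of
analytic non-linear elliptic systems of partial differential equations, I},
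Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{taskent} S. Taskent, \emph{Rotationally symmetric extremal K\"ahler
metrics on $\C^n$ and $\C^2\setminus\{0\}$}, arXiv:2105.14561.

\end{thebibliography}
\end{document}
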